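\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}

\begin{document}

\title[A short proof of a gradient estimate]{\bf A short proof of the
Souplet--Zhang gradient estimate for the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local, elliptic type gradient estimate of
Souplet and Zhang for positive solutions of the heat equation. After
scaling, $|\nabla u|$ is touched from above by a multiple of
$u(1-\ln u)/(t-d^2)$, where $d$ is the distance from a point. At the
point of contact, the product rule gives a quadratic inequality for the
multiple, and the estimate follows. The constant is explicit and has
the optimal order in the dimension.
\end{abstract}
\maketitle

\section{{\bf Introduction and main results}}

Three classical results form the background of this note. Throughout,
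${\bf M}$ is a complete Riemannian manifold without boundary, of
dimension $n\ge2$, with $Ricci({\bf M})\ge-k$ for some $k\ge0$.

\medskip

{\bf Theorem} (Cheng--Yau \cite{CY}). {\it A positive harmonic function
$u$ on $B(x_0,R)$ satisfies
\begin{equation}\label{cy}
\frac{|\nabla u|}{u}\le c_n\Big(\frac1R+\sqrt k\Big)
\quad\text{in } B(x_0,R/2).
\end{equation}}

{\bf Theorem} (Li--Yau \cite{LY}). {\it If $k=0$, a positive solution
$u$ of the heat equation on ${\bf M}\times(0,\infty)$ satisfies, for
$x,y\in{\bf M}$ and $0<s<\tau$,
\begin{equation}\label{ly}
u(y,s)\le u(x,\tau)\Big(\frac{\tau}{s}\Big)^{n/2}
\exp\frac{d(x,y)^2}{4(\tau-s)}.
\end{equation}}

{\bf Theorem} (Hamilton \cite{H}). {\it If ${\bf M}$ is compact, a
solution of the heat equation on ${\bf M}\times(0,\infty)$ with
$0<u\le M$ satisfies
\begin{equation}\label{ham}
\frac{|\nabla u|^2}{u^2}\le\Big(\frac1t+2k\Big)\ln\frac Mu .
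\end{equation}}

Unlike \eqref{ly}, Hamilton's inequality compares values of $u$ at a
single time. Kotschwar \cite{K} extended it to complete manifolds, but
it remains a global statement. Souplet and Zhang
\cite[Theorem 1.1]{SZ} found a counterpart which is local, like
\eqref{cy}, at the unavoidable price of a higher power of the
logarithm. From it they deduced a Liouville theorem for the heat
equation and a bound for the logarithmic gradient of the heat kernel.
Our purpose is to give a simpler proof of their estimate. We write
$Q_{R,T}=B(x_0,R)\times[t_0-T,t_0]$.

\begin{theorem}[Souplet--Zhang]\label{main}
If $u_t=\Delta u$ and $0<u\le M$ in $Q_{R,T}$, then
\begin{equation}\label{sz}
\frac{|\nabla u|}{u}\le
c\Big(\frac1R+\frac1{\sqrt T}+\sqrt k\Big)\Big(1+\ln\frac Mu\Big)
\quad\text{in } Q_{R/2,T/2}.
\end{equation}
If $k=0$, every positive solution on ${\bf M}\times(0,\infty)$, whether
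bounded or not, satisfies
\begin{equation}\label{sz2}
\frac{|\nabla u(x,t)|}{u(x,t)}\le
\frac{c_1}{\sqrt t}\Big(c_2+\ln\frac{u(x,2t)}{u(x,t)}\Big),
\qquad x\in{\bf M},\ t>0.
\end{equation}
One can take $c=10\sqrt n$, $c_1=25\sqrt n$ and $c_2=n+1$.
\end{theorem}

The proof of \eqref{sz} in \cite{SZ} has two stages. With $M=1$, one
first computes the evolution of $w=|\nabla\ln(1-\ln u)|^2$ and regroups
the Hessian terms, to reach a nonlinear differential inequality with a
drift. One then multiplies $w$ by a space-time cut-off function, whose
derivatives are controlled by its fractional powers, and absorbs five
error terms by Young's inequality. The extension in \cite{Z} and the
refinements of Dung and Dung \cite{DD} and of Chabi and Souplet
\cite{CS} keep both stages. A different proof, the closest to ours, is
due to Arnaudon and Thalmaier \cite{AT}. They use a submartingale to
compare $|\nabla u|^2/u$ with $u(1-\ln u)^2$ times a weight which blows
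up at the boundary.

We also use a singular weight, but we compare $|\nabla u|$ itself with
$u(1-\ln u)$. The quotient of these two functions is the $\sqrt w$ of
\cite{SZ}, but we never differentiate it. The heat operator acts on
each of them in one line, and this replaces the first stage. The single
weight $1/(t-d^2)$ localizes in space and time together. Its one
dangerous error term has the same logarithmic factor as the good term,
so the two simply combine, and this replaces the second stage. No
change of unknown, construction of a cut-off function, absorption
argument or stochastic calculus is needed.

For \eqref{sz} we quote only Bochner's formula, the Laplacian
comparison theorem and basic facts on the cut locus. The Harnack
inequality \eqref{ly} serves only to pass from \eqref{sz} to
\eqref{sz2}, exactly as in \cite{SZ}.

\medskip

{\it Remark 1.1.} The order $\sqrt n$ of $c$ cannot be lowered. In the
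unit ball of ${\bf R}^n$, let $u$ be the Poisson integral of the
indicator of the hemisphere $\{\theta_1>0\}$. Then $0<u<1$ and
$u(0)=1/2$. The kernel $(1-|x|^2)/|x-\theta|^n$ has gradient $n\theta$
at $x=0$. Hence $|\nabla u(0)|/u(0)$ is $n$ times the spherical mean of
$|\theta_1|$, and so is asymptotic to $\sqrt{2n/\pi}$. Now take
$R=M=1$, $k=0$ and $T\to\infty$ in \eqref{sz}.

\medskip

{\it Remark 1.2.} Completeness is tacit in the statement in \cite{SZ}.
Some such hypothesis is necessary: consider $u=2+x_1$ with ${\bf M}$ the
open unit ball of ${\bf R}^n$, and let $R,T\to\infty$. Our proof of
\eqref{sz} takes place inside $B(x_0,R)$, so it is enough that this
ball have compact closure.

\medskip

The remaining ingredients are classical. The identity for $u\ln u$ in
\eqref{h} below is the one used by Hamilton \cite{H}. A quadratic
weight times the first power of the gradient appears in the proof of
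\eqref{cy} in \cite[Chapter I]{SY}. The cut locus is avoided by a form
of Calabi's trick \cite{C}.

\section{{\bf Proof of Theorem 1.1}}

{\bf Proof of \eqref{sz}.}
Fix $(p,\tau)\in Q_{R/2,T/2}$ and define $\rho$ by
$1/\rho=2(1/R+1/\sqrt T+\sqrt k)$. Then $k\rho^2\le1$ and
$\overline B(p,\rho)\times[\tau-\rho^2,\tau]\subset Q_{R,T}$. Divide
$u$ by $M$, distances by $\rho$ and time by $\rho^2$, and translate
time. We now have $Ricci\ge-1$ and a solution $0<u\le1$ on
$\overline B(p,1)\times[0,1]$. Put
\[
L=\partial_t-\Delta,\qquad v=|\nabla u|,\qquad
\ell=1-\ln u\ge1,\qquad h=u\ell .
\]
We must show that $v/h\le5\sqrt n$ at $(p,1)$.

Where $v>0$, Bochner's formula and $|\nabla v|\le|\nabla^2u|$ give
\begin{equation}\label{v}
v\,Lv=|\nabla v|^2-|\nabla^2u|^2-Ricci(\nabla u,\nabla u)\le v^2 .
\end{equation}
As a function of $u$, $h$ has derivatives $h'=\ell-1$ and $h''=-1/u$.
Therefore
\begin{equation}\label{h}
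Lh=\frac{v^2}{u}=\frac{\ell v^2}{h},\qquad |\nabla h|\le\ell v .
\end{equation}

On the compact paraboloid $P=\{(x,t):d(p,x)^2\le t\le1\}$, let
\[
N=\max_P\ \big(t-d(p,x)^2\big)\frac vh .
\]
Since $v/h\le N$ at $(p,1)$, it suffices to prove $N\le5\sqrt n$, and
we may assume $N>4$. Let the maximum be attained at $(x_1,t_1)$. There
$v>0$ and $d(p,x_1)^2<t_1$.

To make the weight smooth, let $m$ be the midpoint of a minimizing
geodesic from $x_1$ to $p$ (with $m=p$ if $x_1=p$), and set
\[
r=d(m,x),\qquad \eta=t-2d(p,m)^2-2r^2 .
\]
By the triangle inequality $\eta\le t-d(p,x)^2$, with equality at
$x=x_1$. If $x_1\ne p$, the geodesic still minimizes beyond $m$, so $m$
and $x_1$ are not cut points of each other. In either case $\eta$ is
smooth near $(x_1,t_1)$. For $Ricci\ge-1$, the Laplacian comparison
theorem \cite[Chapter I]{SY} gives $\Delta r^2\le2n+2r\sqrt{n-1}$ off
the cut locus of $m$. As $r(x_1)\le1/2$, at $(x_1,t_1)$ we have
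\begin{equation}\label{eta}
0<\eta\le1,\qquad |\nabla\eta|\le2,\qquad
L\eta=1+2\Delta r^2\le5n+1 .
\end{equation}

Near $(x_1,t_1)$ and for $t\le t_1$, the function $h/\eta-v/N$ is
nonnegative, and it vanishes at $(x_1,t_1)$. At that point its time
derivative is thus $\le0$ and its Laplacian is $\ge0$. By \eqref{v},
\[
L\Big(\frac h\eta\Big)\le\frac{Lv}{N}\le\frac vN=\frac h\eta .
\]
Multiply by $\eta^3/h$ and expand by the product rule. Using
\eqref{h}, \eqref{eta} and $\eta v/h=N$, we find
\begin{equation}\label{key}
\begin{aligned}
1\ \ge\ \frac{\eta^3}{h}\,L\Big(\frac h\eta\Big)
&=\frac{\eta^2Lh}{h}+\frac{2\eta\,\nabla h\cdot\nabla\eta}{h}
-\eta L\eta-2|\nabla\eta|^2\\
&\ge \ell N^2-4\ell N-(5n+1)-8 .
\end{aligned}
\end{equation}
Since $\ell\ge1$ and $N>4$, this yields $N(N-4)\le5n+10$. Hence
$N\le2+\sqrt{5n+14}\le5\sqrt n$, because $n\ge2$. \qed

\bigskip

{\bf Proof of \eqref{sz2}.}
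Fix $(x,t)$. By \eqref{ly} with $\tau=2t$,
\[
u\le2^ne^{1/4}u(x,2t)\le e^nu(x,2t)
\quad\text{on } B(x,\sqrt t)\times[t/2,t].
\]
Apply \eqref{sz} on this cylinder, with $R=\sqrt t$, $T=t/2$, $k=0$ and
$M=e^nu(x,2t)$, and note that $10(1+\sqrt2)\le25$. \qed

\medskip

{\it Remark 2.1.} Inequality \eqref{key} shows where the power of the
logarithm comes from. For a general positive function $h=h(u)$, the
terms $\ell N^2-4\ell N$ become $-hh''N^2-4|h'|N$. So the proof uses
only that
\[
-hh''\ge\max\{1,|h'|\}.
\]
For $h=u\ell$ we have $-hh''=\ell$ and $h'=\ell-1$. For
$h=u\sqrt\ell$, which corresponds to Hamilton's estimate \eqref{ham},
$-hh''$ stays bounded as $u\to0$, while $h'\to\infty$. This agrees with
the example $u=e^{ax+a^2t}$ of \cite[Remark 1.1]{SZ}, which rules out a
square root of the logarithm in \eqref{sz}.

\begin{thebibliography}{DD}

\bibitem[AT]{AT} M. Arnaudon and A. Thalmaier, {\it Li--Yau type
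gradient estimates and Harnack inequalities by stochastic analysis},
Adv. Stud. Pure Math. 57 (2010), 29--48.

\bibitem[C]{C} E. Calabi, {\it An extension of E. Hopf's maximum
principle with an application to Riemannian geometry}, Duke Math. J. 25
(1958), 45--56.

\bibitem[CS]{CS} L. D. Chabi and Ph. Souplet, {\it Optimal
Hamilton-type gradient estimates and large time heat kernel bounds for
noncompact manifolds}, arXiv:2507.12190.

\bibitem[CY]{CY} S. Y. Cheng and S. T. Yau, {\it Differential equations
on Riemannian manifolds and their geometric applications}, Comm. Pure
Appl. Math. 28 (1975), 333--354.

\bibitem[DD]{DD} H. T. Dung and N. T. Dung, {\it Sharp gradient
estimates for a heat equation in Riemannian manifolds}, Proc. Amer.
Math. Soc. 147 (2019), 5329--5338.

\bibitem[H]{H} R. S. Hamilton, {\it A matrix Harnack estimate for the
heat equation}, Comm. Anal. Geom. 1 (1993), 113--126.

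\bibitem[K]{K} B. Kotschwar, {\it Hamilton's gradient estimate for the
heat kernel on complete manifolds}, Proc. Amer. Math. Soc. 135 (2007),
3013--3019.

\bibitem[LY]{LY} P. Li and S. T. Yau, {\it On the parabolic kernel of
the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem[SY]{SY} R. Schoen and S. T. Yau, {\it Lectures on Differential
Geometry}, International Press, 1994.

\bibitem[SZ]{SZ} Ph. Souplet and Q. S. Zhang, {\it Sharp gradient
estimate and Yau's Liouville theorem for the heat equation on
noncompact manifolds}, Bull. London Math. Soc. 38 (2006), 1045--1053;
arXiv:math/0502079.

\bibitem[Z]{Z} Q. S. Zhang, {\it Some gradient estimates for the heat
equation on domains and for an equation by Perelman}, Int. Math. Res.
Not. (2006); arXiv:math/0605518.

\end{thebibliography}

\end{document}
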